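\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\Khat{\hat{\KK}_{n,\alpha}}
\def\Var{\mathop{\rm Var}}

\title{Confidence Sets for the Optimal Approximating Model:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nested models and Gaussian noise, Rohde and D\"umbgen (2008) constructed a
multiscale confidence region for the models of minimal risk. Their main theorem
gives its finite-sample coverage, the limiting behaviour of its critical values,
and oracle inequalities for the risk and loss of all its members. We give a short
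proof of the whole theorem. Chaining and the approximation theory for general
signals are replaced by one exponential inequality, obtained by applying Doob's
inequalities twice, and by a comparison of variance with risk. A further use of
the same inequality halves the constant in the risk bound and extends that
constant to the loss.
\end{abstract}

%========================
\section{Introduction}
%========================

A model selection procedure returns a single model, although the data are often
about equally favourable to many. One would therefore like to report a set of
models which contains the best ones with prescribed probability and contains no
model that is much worse.

Let $X_n = (X_{in})_{i=1}^n$ have distribution $\NN_n(\theta_n, \sigma^2 I_n)$,
and let the $k$-th model estimate $\theta_n$ by keeping the first $k$ coordinates
of $X_n$ and setting the others to zero. It is well understood how to choose a
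single $k$ with nearly minimal risk; see Birg\'e and Massart (2001). Confidence
balls for $\theta_n$ cannot adapt to the same degree, since Li (1989) showed that
honesty forces a radius of order $\sigma n^{1/4}$. Rohde and D\"umbgen (2008,
2013) found that this obstacle does not affect confidence regions for the optimal
index $k$. Their main result, Theorem~3 of the 2008 paper, is restated below as
Theorem~\ref{thm: main}. For a different approach to inference about nearly
optimal models see Cui and Yang (2026).

The original proof passes through a multiscale approximation theorem for
arbitrary signals. That theorem rests on entropy bounds of D\"umbgen and Spokoiny
(2001), two chaining theorems of D\"umbgen and Walther (2007), and a criterion for
weak approximation of processes on varying index sets. The risk bound is then
reached in two passes, the first of which confines the region to a part of the
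signal with squared norm $O(n\sigma^2)$. Later limit theorems for such multiscale
statistics with non-Gaussian summands exclude the shortest intervals (K\"onig et
al., 2020) or assume subgaussian tails (K\"ohne and Mies, 2025). Here all
intervals occur, and the summands are squares of Gaussian variables.

Our proof needs none of these results. It is based on two observations. First, up
to a factor $4$, the Chernoff bound for the sum over an interval holds for the
sums over all its subintervals simultaneously. Thus one grid per scale and a union
bound suffice for the critical values. Second, the random fluctuation in a
comparison of model $j$ with an optimal model has variance at most $6\sigma^2$
times the risk of model $j$, whatever the signal. Thus the oracle inequalities
follow from a union bound over $j$ and one quadratic inequality. Beyond elementary
facts we use only Doob's inequalities, Donsker's theorem and Skorokhod's
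representation.

Several ingredients have a history. The coupling which yields the coverage is due
to Rohde and D\"umbgen; we only shorten its presentation. For a single sum, our
exponential inequality is that of Laurent and Massart (2000) and Birg\'e (2001).
Iterating Doob's inequality over two indices is an idea of Cairoli (1970). Union
bounds over scale-dependent grids go back to L\'evy's work on the modulus of
continuity of Brownian motion, and they are used for scan statistics by Rivera and
Walther (2013) and Walther and Perry (2022).

Section~\ref{sec: toy} introduces the limiting statistic and motivates our choice
of grids. Section~\ref{sec: nested} describes the confidence region and states the
results, which are proved in Section~\ref{sec: proofs}. Section~\ref{sec: aux}
lists the classical tools and verifies two properties of the limit distribution.

%=============================
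\section{The Brownian case}
\label{sec: toy}
%=============================

Let $W$ be a standard Brownian motion, and put $\Gamma(u) := \sqrt{2\log(e/u)}$
for $0 < u \le 1$. The statistic of D\"umbgen and Spokoiny (2001) is
\[
  T \ := \ \sup_{0 \le s < t \le 1}
  \Bigl( \frac{|W(t) - W(s)|}{\sqrt{t-s}} - \Gamma(t-s) \Bigr) .
\]
We write $\kappa_\alpha$ for its $(1-\alpha)$-quantile, where $\alpha \in (0,1)$
is fixed throughout. By the $(1-\alpha)$-quantile of a distribution function $F$
we mean the smallest $x$ with $F(x) \ge 1 - \alpha$. We do not assume that $T$ is
finite; this will come out of the proof.

The following count serves as motivation only. An interval of length about
$e^{-q}$ contributes more than $\epsilon > 0$ to $T$ with probability at most of
order $e^{-q} e^{-\epsilon\sqrt{2q}}$. The second factor outweighs every power of
$q$, so we can afford a union bound over the $O(q^2 e^q)$ intervals of this size
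with endpoints on a grid of mesh $e^{-q}/q$. Rounding an interval outwards to this
grid multiplies its length by at most $1 + 2/q$, which moves a threshold of order
$\sqrt{q}$ by only $O(q^{-1/2})$. What is missing is a bound for a grid interval
which also covers its subintervals. This is Lemma~\ref{lem: exp} below.

%===============================================
\section{Confidence regions for nested models}
\label{sec: nested}
%===============================================

Besides $X_n$ we observe a variance estimator $\hat\sigma_n^2$ subject to the
following condition.

\medskip\noindent
\textbf{(A)} \ $\hat\sigma_n^2$ is independent of $X_n$, and
$m\hat\sigma_n^2/\sigma^2 \sim \chi^2_m$ for some $m = m_n \in [1,\infty]$, where
$m = \infty$ stands for $\hat\sigma_n = \sigma$. Asymptotic statements refer to
$n \to \infty$ with $\beta_n^2 := 2n/m_n = O(1)$.

\medskip
For $k \in \CC_n := \{0,1,\ldots,n\}$, the loss, risk and estimated risk of the
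$k$-th model are
\begin{align*}
  L_n(k) \ &:= \ \sum_{i > k} \theta_{in}^2
     + \sum_{i \le k} (X_{in} - \theta_{in})^2 , \\
  R_n(k) \ &:= \ \sum_{i > k} \theta_{in}^2 + k\sigma^2 , \qquad
  \hat R_n(k) \ := \ \sum_{i > k} (X_{in}^2 - \hat\sigma_n^2) + k\hat\sigma_n^2 .
\end{align*}
Let $\rho_n := \min_k R_n(k)$ and $\hat\rho_n := \min_k L_n(k)$. The target of
inference is the set $\KK_n(\theta_n) := \{k \in \CC_n : R_n(k) = \rho_n\}$. For
$j,k \in \CC_n$ with $\ell := |j-k| > 0$, the evidence that model $j$ is worse
than model $k$ is measured by
\[
  H_n(j,k) \ := \
  \frac{\hat R_n(j) - \hat R_n(k)}{\hat\sigma_n^2 \sqrt{6\ell}}
  - \Gamma(\ell/n) - \frac{3\,\Gamma(\ell/n)^2}{\sqrt{6\ell}} .
\]

\subsection*{Calibration at a signal with constant risk}

For $\theta_n^* := (\sigma,\ldots,\sigma)$ all models have the same risk. Let
$\kappa_{n,\alpha}$ be the $(1-\alpha)$-quantile of
\[
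  \hat d_n \ := \ \max_{j \ne k} H_n(j,k)^+
\]
under $\theta_n^*$. The confidence region of Rohde and D\"umbgen is
\[
  \Khat \ := \ \bigl\{ j \in \CC_n :
     H_n(j,k) \le \kappa_{n,\alpha} \ \text{for all} \ k \ne j \bigr\} .
\]
It contains the minimizers of $\hat R_n$, so it is never empty. Two facts about
$\theta_n^*$ are needed: this signal is least favourable, and under it $\hat d_n$
behaves like $T$.

\begin{proposition}
\label{prop: coupling}
For all $\theta_n \in \R^n$ and $x \in \R$,
\[
  \Pr_{\theta_n} \Bigl( \max_{j \in \KK_n(\theta_n),\, k \ne j} H_n(j,k) > x \Bigr)
  \ \le \ \Pr_{\theta_n^*}(\hat d_n > x) .
\]
\end{proposition}

\begin{proposition}
\label{prop: limit}
The variable $T$ is finite almost surely. Under $\theta_n^*$ we have
$\hat d_n = O_p(1)$, and $\hat d_n$ converges in distribution to $T$ if
$\beta_n \to 0$.
\end{proposition}

\begin{theorem}[Rohde and D\"umbgen]
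\label{thm: main}
For any sequence of signals $\theta_n \in \R^n$ the following statements hold.

\smallskip\noindent
\textbf{(a)} \ For every $n$, \
$\Pr_{\theta_n}\bigl( \KK_n(\theta_n) \not\subset \Khat \bigr) \le \alpha$.

\smallskip\noindent
\textbf{(b)} \ $\kappa_{n,\alpha} = O(1)$, and
$\kappa_{n,\alpha} \to \kappa_\alpha$ if $\beta_n \to 0$.

\smallskip\noindent
\textbf{(c)} \ The risks and losses within $\Khat$ satisfy
\begin{align}
  \max_{j \in \Khat} R_n(j) \ &\le \ \rho_n
    + \bigl( 4\sqrt{3} + o_p(1) \bigr) \sqrt{\sigma^2 \log(n)\, \rho_n}
    + O_p(\sigma^2 \log n) ,
  \label{eq: risk} \\
  \max_{j \in \Khat} L_n(j) \ &\le \ \hat\rho_n
    + O_p\Bigl( \sqrt{\sigma^2 \log(n)\, \hat\rho_n} \Bigr)
    + O_p(\sigma^2 \log n) .
  \label{eq: loss}
\end{align}
\end{theorem}

With little extra work, part~(c) can be sharpened.

\begin{corollary}
\label{cor: sharper}
Let $\gamma_n := \Gamma\bigl( \max(\rho_n/\sigma^2, 1)/n \bigr)$. Then
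\[
  \max_{j \in \Khat} R_n(j) \ \le \ \rho_n
    + \bigl( \sqrt{6}\,\gamma_n + O_p(1) \bigr) \sqrt{\sigma^2 \rho_n}
    + O_p(\sigma^2 \log n) ,
\]
and the same is true with $(L_n, \hat\rho_n)$ in place of $(R_n, \rho_n)$, with
$\gamma_n$ unchanged.
\end{corollary}

\paragraph{Remark (Size of the constant).}
Since $\sqrt{6}\,\gamma_n \le 2\sqrt{3\log n} + O(1)$, the constant $4\sqrt{3}$ in
(\ref{eq: risk}) may be replaced by $2\sqrt{3}$, and the latter constant applies
to the loss as well. If $\rho_n$ is of order $n\sigma^2$, then $\gamma_n$ is
bounded and the leading remainder term has no logarithmic factor.

%==================
\section{Proofs}
\label{sec: proofs}
%==================

By rescaling we may take $\sigma = 1$. We write $X_i$ and $\theta_i$ for $X_{in}$
and $\theta_{in}$, and we put
\[
  S_k \ := \ \sum_{i \le k} (X_i^2 - 1 - \theta_i^2) .
\]
The definitions give, for all $j,k \in \CC_n$,
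\begin{equation}
\label{eq: identity}
  \hat R_n(j) - \hat R_n(k)
  \ = \ R_n(j) - R_n(k) + S_k - S_j + 2(k-j)(1 - \hat\sigma_n^2) .
\end{equation}
Since $\hat\sigma_n^2$ has mean $1$ and variance $\beta_n^2/n$, both
$\hat\sigma_n^2 - 1$ and $\hat\sigma_n^{-2} - 1$ are $O_p(\beta_n/\sqrt{n})$.

\subsection{An exponential inequality for all subintervals}

Completing the square shows that for $Z \sim \NN(0,1)$, $\mu \in \R$ and
$\lambda < 1/2$,
\begin{equation}
\label{eq: mgf}
  \Ex\, e^{\lambda (Z + \mu)^2}
  \ = \ (1 - 2\lambda)^{-1/2} \exp\Bigl( \frac{\mu^2\lambda}{1 - 2\lambda} \Bigr) .
\end{equation}

\begin{lemma}
\label{lem: exp}
Let $M_k := \sum_{i \le k} \bigl( (Z_i + \mu_i)^2 - 1 - \mu_i^2 \bigr)$ with
independent standard Gaussian variables $Z_1,\ldots,Z_N$ and real numbers
$\mu_1,\ldots,\mu_N$. If $v \ge \Var(M_N) = \sum_{i=1}^N (2 + 4\mu_i^2)$, then for
all $x > 0$,
\[
  \Pr\Bigl( \max_{0 \le j \le k \le N} |M_k - M_j| > \sqrt{2vx} + 2x \Bigr)
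  \ \le \ 8 e^{-x} .
\]
\end{lemma}

\begin{proof}
Let $|\lambda| < 1/2$. Expanding the logarithm of (\ref{eq: mgf}) yields
\[
  \log \Ex\, e^{\lambda M_N}
  \ = \ \sum_{i=1}^N \sum_{p \ge 2} (2\lambda)^p
        \Bigl( \frac{1}{2p} + \frac{\mu_i^2}{2} \Bigr)
  \ \le \ \frac{v\lambda^2}{2(1 - 2|\lambda|)} .
\]
The variables $U_k := \max_{0 \le j \le k} e^{\lambda(M_k - M_j)}$ form a
submartingale, because $U_k \ge U_{k-1} e^{\lambda(M_k - M_{k-1})}$, and the last
factor is independent of the past with mean at least $1$. For the same reason
$e^{\lambda(M_N - M_j)/2}$, $j = N, N-1, \ldots, 0$, is a submartingale, and the
square of its maximum is $U_N$. Doob's weak inequality for the first process and
his $L^2$ inequality for the second give
\[
  \Pr\Bigl( \max_{j \le k} \lambda(M_k - M_j) > y \Bigr)
  \ \le \ e^{-y}\, \Ex\, U_N \ \le \ 4 e^{-y}\, \Ex\, e^{\lambda M_N} .
\]
Now take $\lambda = \pm \bigl( 2 + \sqrt{v/(2x)} \bigr)^{-1}$ and
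$y = |\lambda| \bigl( \sqrt{2vx} + 2x \bigr)$. Then
$\log \Ex\, e^{\lambda M_N} \le |\lambda| \sqrt{vx/2} = y - x$, so each sign
contributes at most $4e^{-x}$.
\end{proof}

\subsection{Proofs of the main results}

\paragraph{Proof of Proposition~\ref{prop: coupling}.}
We use the coupling of Rohde and D\"umbgen. Put
\[
  t_k \ := \ \sum_{i \le k} \theta_i^2 \ = \ R_n(0) - R_n(k) + k ,
  \qquad
  t_k^* \ := \ R_n(0) - \rho_n + k ,
\]
so that $t_k \le t_k^*$, with equality for $k \in \KK_n(\theta_n)$. Let $Y$ be a
compound Poisson process with rate $1/2$ and $\chi_2^2$-distributed jumps, let
$Z_1,\ldots,Z_n$ be standard Gaussian, and let all these and $\hat\sigma_n$ be
independent. As $\Ex\, e^{\lambda Y(t)} = \exp\bigl( t\lambda/(1-2\lambda) \bigr)$,
formula (\ref{eq: mgf}) shows that the variables $Z_i^2 + Y(t_i) - Y(t_{i-1})$
have the joint law of the $X_i^2$ under $\theta_n$. With $t^*$ in place of $t$
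they have the joint law of the $X_i^2$ under $\theta_n^*$. In the first version,
\[
  \hat R_n(j) - \hat R_n(k)
  \ = \ 2(j-k)\hat\sigma_n^2 + \sum_{i \le k} Z_i^2 - \sum_{i \le j} Z_i^2
        + Y(t_k) - Y(t_j) ,
\]
and the second version is obtained by replacing $t$ with $t^*$. Since $Y$ is
nondecreasing, this replacement cannot decrease $H_n(j,k)$ if
$j \in \KK_n(\theta_n)$. \hfill $\Box$

\paragraph{Proof of Proposition~\ref{prop: limit}.}
Under $\theta_n^*$ the increments of $(S_k)$ are independent and identically
distributed with mean $0$ and variance $6$. For $j < k$ and $\ell = k-j$ let
\[
  h_n(j,k) \ := \ \frac{|S_k - S_j|}{\sqrt{6\ell}}
     - \Gamma(\ell/n) - \frac{3\,\Gamma(\ell/n)^2}{\sqrt{6\ell}} .
\]
Let $d_n$ be the maximum of $h_n^+$ over all such pairs, and for
$\delta \in (0,1)$ let $d_n(\delta) \le d_n$ be its maximum over the pairs with
$\ell \ge \delta n$. By (\ref{eq: identity}), $d_n = \hat d_n$ if $m = \infty$.

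\medskip\noindent
{\sl Step I: Short intervals.}
Fix an integer $q \ge 1$, and consider the pairs with
$e^{-q} < \ell/n \le e^{1-q}$. Round $[j,k]$ outwards to an interval
$J = [aw, bw]$, where $w := n e^{-q}/q$, $a := \lfloor j/w \rfloor$ and
$b := \lceil k/w \rceil$. Its length satisfies
$|J| \le \ell + 2w \le (1 + 2/q)\ell$. Since $0 \le a < q e^q$ and
$1 \le b - a \le 5q$, at most $10 q^2 e^q$ intervals $J$ occur.

For each $J$, apply Lemma~\ref{lem: exp} to the summands $i \le n$ with
$[i-1,i] \subset J$, taking $v = 6|J|$ and $x = x_q := q + 4\log q$. Outside an
event of probability at most $80/q^2$, all the pairs considered satisfy
\[
  |S_k - S_j| \ \le \ \sqrt{6\ell}\, \sqrt{2(1 + 2/q) x_q} + 2x_q .
\]
For these pairs $\Gamma(\ell/n)^2 \ge 2q$, and hence
$2x_q \le 6q \le 3\,\Gamma(\ell/n)^2$. It follows that
\[
  h_n(j,k) \ \le \ \sqrt{2(1 + 2/q) x_q} - \sqrt{2q} ,
\]
and the right-hand side tends to $0$ as $q \to \infty$. Summing over large $q$, we
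find for each $\epsilon > 0$ a number $\delta_\epsilon \in (0,1)$ such that
\begin{equation}
\label{eq: short}
  \Pr\bigl( d_n > \max(d_n(\delta), \epsilon) \bigr) \ \le \ \epsilon
  \qquad \text{for all} \ n \ \text{and all} \ \delta \le \delta_\epsilon .
\end{equation}

\medskip\noindent
{\sl Step II: Long intervals.}
By the theorems of Donsker and Skorokhod we may assume that the polygon through
the points $(k/n, S_k/\sqrt{6n})$ converges uniformly to $W$, almost surely. On
the compact set $\{(s,t) \in [0,1]^2 : t - s \ge \delta\}$ the points $(j/n,k/n)$
become dense, and the last term of $h_n$ tends to $0$ uniformly. Therefore
\[
  d_n(\delta) \ \to \ T_\delta := \max_{t - s \ge \delta}
  \Bigl( \frac{|W(t) - W(s)|}{\sqrt{t-s}} - \Gamma(t-s) \Bigr)^+ \ < \ \infty .
\]
Together with (\ref{eq: short}) this gives $d_n = O_p(1)$. Moreover,
$T_\delta \uparrow T$ as $\delta \downarrow 0$, because $T \ge 0$ by
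Lemma~\ref{lem: T}~(i). For $x > \epsilon > 0$ and $\delta \le \delta_\epsilon$ we
obtain
\[
  \Pr(T_\delta > x) \ \le \ \liminf_{n} \Pr(d_n > x)
  \ \le \ \limsup_{n} \Pr(d_n > x) \ \le \ \Pr(T \ge x) + \epsilon .
\]
Let $\delta \downarrow 0$ and then $\epsilon \downarrow 0$. The first inequality
and $d_n = O_p(1)$ show that $T < \infty$ almost surely, and the whole chain shows
that $d_n$ converges in distribution to $T$.

\medskip\noindent
{\sl Step III: Estimated variance.}
By (\ref{eq: identity}), for $j < k$,
\[
  \frac{\hat R_n(j) - \hat R_n(k)}{\hat\sigma_n^2}
  \ = \ S_k - S_j + (\hat\sigma_n^{-2} - 1)(S_k - S_j + 2\ell) .
\]
Since $|S_k - S_j|/\sqrt{6\ell} \le d_n + O(\log n)$ and
$2\ell/\sqrt{6\ell} \le \sqrt{n}$ for all pairs,
\[
  |\hat d_n - d_n| \ \le \ |\hat\sigma_n^{-2} - 1|
     \bigl( d_n + O(\log n) + \sqrt{n} \bigr) \ = \ O_p(\beta_n) .
  \eqno{\Box}
\]

\paragraph{Proof of Theorem~\ref{thm: main}.}
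Part~(a) is Proposition~\ref{prop: coupling} with $x = \kappa_{n,\alpha}$.
Proposition~\ref{prop: limit} gives $\kappa_{n,\alpha} = O(1)$. By definition
$\Pr(T \le x) < 1 - \alpha$ for $x < \kappa_\alpha$, and by
Lemma~\ref{lem: T}~(ii), $\Pr(T \le x) > 1 - \alpha$ for $x > \kappa_\alpha$. Thus
convergence in distribution to $T$ implies $\kappa_{n,\alpha} \to \kappa_\alpha$,
which proves~(b).

For part~(c), fix $k_n \in \KK_n(\theta_n)$ and write $\ell := |j - k_n|$. From
now on $O_p(\cdot)$ terms do not depend on $j$. We shall use that for nonnegative
numbers,
\begin{equation}
\label{eq: quadratic}
  y \le z + A\sqrt{y} + B \quad \text{implies} \quad
  \sqrt{y} \le \sqrt{z} + A + \sqrt{B} .
\end{equation}
Indeed, the hypothesis reads $(\sqrt{y} - A/2)^2 \le z + B + A^2/4$.

\medskip\noindent
{\sl Step I: Variance and risk.}
Both $R_n(j)$ and $R_n(k_n)$ are at most $R_n(j)$. The risk of the larger of the
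two models is at least $\ell$, and the risk of the smaller one is at least the sum
of the $\theta_i^2$ occurring in $S_j - S_{k_n}$. Consequently,
\[
  \ell \ \le \ R_n(j) \qquad \text{and} \qquad
  \Var(S_j - S_{k_n}) \ \le \ 2R_n(j) + 4R_n(j) \ = \ 6R_n(j) .
\]
Also $L_n(j) - R_n(j) = \sum_{i \le j} \bigl( (X_i - \theta_i)^2 - 1 \bigr)$ has
variance $2j \le 6R_n(j)$. Among these sums $2n$ are nonempty. We apply
Lemma~\ref{lem: exp} to each of them with $v = 6R_n(j)$ and $x = \log n + y$,
where $y > 0$. The total exceptional probability is at most $16e^{-y}$, so for all
$j \in \CC_n$,
\begin{equation}
\label{eq: noise}
  \max\bigl( |S_j - S_{k_n}|,\, |L_n(j) - R_n(j)| \bigr)
  \ \le \ \bigl( \sqrt{12\log n} + O_p(1) \bigr) \sqrt{R_n(j)} + O_p(\log n) .
\end{equation}

\medskip\noindent
{\sl Step II: The risk.}
If $j \in \Khat$ and $j \ne k_n$, then
$H_n(j,k_n) \le \kappa_{n,\alpha} = O(1)$. We insert (\ref{eq: identity}) and use
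$\hat\sigma_n^2 = 1 + O_p(n^{-1/2})$, $\ell \le \sqrt{n\ell}$ and
$\Gamma(\ell/n)^2 \le 2\log n + 2$. This gives
\begin{equation}
\label{eq: basic}
  R_n(j) - \rho_n \ \le \ \sqrt{6\ell}\, \bigl( \Gamma(\ell/n) + O_p(1) \bigr)
     + |S_j - S_{k_n}| + O_p(\log n) .
\end{equation}
By $\ell \le R_n(j)$ and (\ref{eq: noise}), every $j \in \Khat$ therefore
satisfies
\begin{equation}
\label{eq: AB}
  R_n(j) \ \le \ \rho_n + A\sqrt{R_n(j)} + B
\end{equation}
with nonnegative $A = 2\sqrt{12\log n} + O_p(1)$ and $B = O_p(\log n)$. Now
(\ref{eq: quadratic}) yields $\sqrt{R_n(j)} \le \sqrt{\rho_n} + A + \sqrt{B}$.
Substituting this into (\ref{eq: AB}), we obtain
$R_n(j) \le \rho_n + A\sqrt{\rho_n} + O_p(\log n)$, which proves (\ref{eq: risk}).

\medskip\noindent
{\sl Step III: The loss.}
By (\ref{eq: noise}) there is a nonnegative $C = O_p(\sqrt{\log n})$ with
$|L_n - R_n| \le C\sqrt{R_n} + C^2$ on $\CC_n$. Hence, using
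(\ref{eq: quadratic}) for the second inequality,
\begin{equation}
\label{eq: roots}
  \sqrt{L_n} \ \le \ \sqrt{R_n} + C \qquad \text{and} \qquad
  \sqrt{R_n} \ \le \ \sqrt{L_n} + 2C \qquad \text{on} \ \CC_n .
\end{equation}
In particular $\sqrt{\rho_n} \le \sqrt{\hat\rho_n} + 2C$, and for $j \in \Khat$,
\[
  \sqrt{L_n(j)} \ \le \ \sqrt{\rho_n} + A + \sqrt{B} + C
  \ \le \ \sqrt{\hat\rho_n} + O_p\bigl( \sqrt{\log n} \bigr) .
\]
Squaring gives (\ref{eq: loss}). \hfill $\Box$

\paragraph{Proof of Corollary~\ref{cor: sharper}.}
Let $r_n := \rho_n + \log n$, and let $\hat k_n$ minimize $L_n$. By
(\ref{eq: risk}) and (\ref{eq: roots}), the maximum of $R_n$ over
$\mathcal{J}_n := \Khat \cup \{\hat k_n\}$ is $O_p(r_n)$. For a constant
$K \ge 1$ let $j_1$ and $j_2$ be the smallest and the largest index with risk at
most $K r_n$. Then $j_1 \le k_n \le j_2$, and both $S_{j_2} - S_{j_1}$ and
$L_n(j_2) - R_n(j_2)$ have variance at most $2j_2 + 4R_n(j_1) \le 6Kr_n$. We apply
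Lemma~\ref{lem: exp} to these two sums with $x$ fixed. Since $K$ and $x$ may be
arbitrarily large,
\begin{equation}
\label{eq: noise 2}
  \max_{j \in \mathcal{J}_n} \bigl( |S_j - S_{k_n}| + |L_n(j) - R_n(j)| \bigr)
  \ = \ O_p(\sqrt{r_n}) .
\end{equation}
Next, $\sqrt{\ell}\,\Gamma(\ell/n) \le \gamma_n \sqrt{R_n(j)}$ for $j \ne k_n$.
For $\ell \ge \rho_n$ this holds because $\Gamma$ decreases and $\ell \le R_n(j)$.
For $\ell < \rho_n$ it holds because $\sqrt{u}\,\Gamma(u)$ increases on $(0,1]$
and $\rho_n \le \min(n, R_n(j))$. Thus (\ref{eq: basic}) and (\ref{eq: noise 2})
give (\ref{eq: AB}) with $A = \sqrt{6}\,\gamma_n + O_p(1)$ and $B = O_p(\log n)$,
and the risk bound follows as before. Finally, for $j \in \Khat$,
(\ref{eq: noise 2}) and $R_n(\hat k_n) \ge \rho_n$ show that
\[
  L_n(j) - \hat\rho_n \ \le \ R_n(j) - \rho_n + O_p(\sqrt{r_n})
  \ \le \ \bigl( \sqrt{6}\,\gamma_n + O_p(1) \bigr)\sqrt{\rho_n} + O_p(\log n) .
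\]
Since $\sqrt{\rho_n} \le \sqrt{\hat\rho_n} + 2C$ and $\gamma_n C = O_p(\log n)$,
we may replace $\rho_n$ by $\hat\rho_n$ on the right. \hfill $\Box$

%===========================
\section{Auxiliary results}
\label{sec: aux}
%===========================

The classical results used above are the following. Doob's inequalities state that
a nonnegative submartingale $(U_k)_{k=0}^N$ satisfies
$\Pr(\max_k U_k \ge u) \le \Ex\, U_N / u$ for $u > 0$ and
$\Ex \max_k U_k^2 \le 4\, \Ex\, U_N^2$. Donsker's theorem states that for partial
sums $S_k$ of independent, identically distributed variables with mean $0$ and
variance $v \in (0,\infty)$, the polygon through the points $(k/n, S_k/\sqrt{vn})$
converges in distribution to $W$ in $C[0,1]$. By Skorokhod's representation there
are versions for which this convergence is almost sure. See Billingsley (1999,
Sections~6 and~8) for the last two results.

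It remains to show that $T$ is nonnegative and that its distribution has no gaps.

\begin{lemma}
\label{lem: T}
\textbf{(i)} \ $T \ge 0$ almost surely.

\noindent
\textbf{(ii)} \ If $a < b$ are real numbers with $\Pr(T \le a) > 0$, then
$\Pr(a < T < b) > 0$.
\end{lemma}

\begin{proof}
(i) Let $\epsilon > 0$ and $y_N := \Gamma(1/N) - \epsilon$. Considering the $N$
intervals $[(i-1)/N, i/N]$ shows that $\Pr(T \le -\epsilon) \le \Phi(y_N)^N$,
where $\Phi$ is the standard Gaussian distribution function. This bound tends to
$0$, because $N(1 - \Phi(y_N))$ is of order $e^{\epsilon y_N}/y_N \to \infty$.

(ii) Write $W(t) = W^o(t) + tZ$ with a Brownian bridge $W^o$ and an independent
$Z \sim \NN(0,1)$, so that $T = g(W^o, Z)$. The definition of $T$ gives
$g(W^o,z) \le g(W^o,z') + |z - z'|$ and $g(W^o,z) \ge |z| - \sqrt{2}$. On the
event $\{T \le a\}$, the function $g(W^o,\cdot)$ is therefore continuous, is
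unbounded above, and takes a value not exceeding $a$. Hence it maps some nonempty
open interval into $(a,b)$, and $\Pr(a < T < b \mid W^o) > 0$ on that event.
\end{proof}

\begin{thebibliography}{99}

\bibitem{billingsley}
\textsc{Billingsley, P.} (1999).
\textsl{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem{birge}
\textsc{Birg\'e, L.} (2001).
An alternative point of view on Lepski's method.
In \textsl{State of the Art in Probability and Statistics},
IMS Lecture Notes Monogr.\ Ser.\ \textbf{36}, 113--133.

\bibitem{birge_massart}
\textsc{Birg\'e, L.} and \textsc{Massart, P.} (2001).
Gaussian model selection.
\textsl{J.\ Eur.\ Math.\ Soc.\ \textbf{3}}, 203--268.

\bibitem{cairoli}
\textsc{Cairoli, R.} (1970).
Une in\'egalit\'e pour martingales \`a indices multiples et ses applications.
In \textsl{S\'eminaire de Probabilit\'es IV},
Lecture Notes in Math.\ \textbf{124}, 1--27.

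\bibitem{cui_yang}
\textsc{Cui, G.} and \textsc{Yang, Y.} (2026).
Model selection and averaging: signal strength, ordering, and oracle risks.
arXiv:2611.29189.

\bibitem{duembgen_spokoiny}
\textsc{D\"umbgen, L.} and \textsc{Spokoiny, V.G.} (2001).
Multiscale testing of qualitative hypotheses.
\textsl{Ann.\ Statist.\ \textbf{29}}, 124--152.

\bibitem{duembgen_walther}
\textsc{D\"umbgen, L.} and \textsc{Walther, G.} (2007).
Multiscale inference about a density.
Technical report 56, IMSV, University of Bern.

\bibitem{koehne_mies}
\textsc{K\"ohne, J.} and \textsc{Mies, F.} (2025).
At the edge of Donsker's theorem: asymptotics of multiscale scan statistics.
arXiv:2506.05112.

\bibitem{koenig}
\textsc{K\"onig, C.}, \textsc{Munk, A.} and \textsc{Werner, F.} (2020).
Multidimensional multiscale scanning in exponential families: limit theory and
statistical consequences.
\textsl{Ann.\ Statist.\ \textbf{48}}, 655--678.

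\bibitem{laurent_massart}
\textsc{Laurent, B.} and \textsc{Massart, P.} (2000).
Adaptive estimation of a quadratic functional by model selection.
\textsl{Ann.\ Statist.\ \textbf{28}}, 1302--1338.

\bibitem{li}
\textsc{Li, K.-C.} (1989).
Honest confidence regions for nonparametric regression.
\textsl{Ann.\ Statist.\ \textbf{17}}, 1001--1008.

\bibitem{rivera_walther}
\textsc{Rivera, C.} and \textsc{Walther, G.} (2013).
Optimal detection of a jump in the intensity of a Poisson process or in a density
with likelihood ratio statistics.
\textsl{Scand.\ J.\ Statist.\ \textbf{40}}, 752--769.

\bibitem{rohde_duembgen_08}
\textsc{Rohde, A.} and \textsc{D\"umbgen, L.} (2008).
Adaptive confidence sets for the optimal approximating model.
Technical report 73, IMSV, University of Bern. arXiv:0802.3276.

\bibitem{rohde_duembgen_13}
\textsc{Rohde, A.} and \textsc{D\"umbgen, L.} (2013).
Statistical inference for the optimal approximating model.
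\textsl{Probab.\ Theory Related Fields \textbf{155}}, 839--865.

\bibitem{walther_perry}
\textsc{Walther, G.} and \textsc{Perry, A.} (2022).
Calibrating the scan statistic: finite sample performance versus asymptotics.
\textsl{J.\ R.\ Stat.\ Soc.\ Ser.\ B \textbf{84}}, 1608--1639.

\end{thebibliography}
\end{document}
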